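\documentclass[12pt,reqno]{amsart}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bz{\mathbf{z}}
\newcommand\ii{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp bounds on generalized Rudin--Shapiro polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balister showed, with the help of a computer, that on the unit circle the first $n$ terms of the
Rudin--Shapiro series have a sum of modulus at most $\sqrt{6n-2}-1$, and that any $N$ consecutive
terms have a sum of modulus at most $\sqrt{10N}$. We prove both bounds with $z^j$ replaced by an
arbitrary unimodular $2$-multiplicative weight. We find all cases of equality in the first, and
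we improve the second to $\sqrt{10N-16\sqrt N+8}$ by means of an inequality that is attained
whenever $N$ is a power of~$2$. For the weights $z^j$ we show that the saving over $\sqrt{10N}$
tends to infinity, and for real weights we obtain the sharp bound $3\sqrt N-2$.
The proofs do not use a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

If $j=\sum_i b_i2^i$ with $b_i\in\{0,1\}$, then the $j$th Rudin--Shapiro coefficient
\cite{G49,S52,R59} is $a_j=(-1)^{\sum_i b_ib_{i+1}}$. Throughout, $\bz=(z_0,z_1,\dots)$ is a
sequence of complex numbers of modulus~$1$. We put $\bz^j=\prod_i z_i^{b_i}$ and
\[
 P_{[m,n)}(\bz):=\sum_{j=m}^{n-1}a_j\bz^j,\qquad P_{<n}(\bz):=P_{[0,n)}(\bz).
\]
The weights $j\mapsto\bz^j$ are exactly the unimodular $2$-multiplicative sequences. When
$z_i=z^{2^i}$ we have $\bz^j=z^j$. We call this the \emph{classical case}, and then write
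$P_{[m,n)}(z)$ and $P_{<n}(z)$. When all $z_i=\pm1$, the sequences $a_j\bz^j$ are the generalized
Rudin--Shapiro sequences that Mend\`es France and Tenenbaum~\cite{MT} obtained from paperfolding.

Shapiro's inequality $|P_{<n}(z)|\le(2+\sqrt2)\sqrt n$ was extended to all $\bz$ by Allouche and
Mend\`es France~\cite{AM}; see also~\cite{AL,A95}. Brillhart and Morton~\cite{BM} found that the
best constant at $z=1$ is~$\sqrt6$. The best constants for the whole classical case are due to
Balister~\cite{B19}, who gave computer assisted proofs that, for $|z|=1$ and $n>m\ge0$,
\begin{equation}\label{e:old}
 |P_{<n}(z)|\le\sqrt{6n-2}-1\qquad\text{and}\qquad|P_{[m,n)}(z)|\le\sqrt{10(n-m)}.
\end{equation}
(As noted in~\cite{B19}, an unpublished proof of the bound $\sqrt{6n}$ has been attributed to
Saffari.) We are not aware of any later improvement of~\eqref{e:old}. Our first result is that the
first inequality needs no relation at all between the~$z_i$.

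\begin{theorem}\label{t:initial}
 $|P_{<n}(\bz)|\le\sqrt{6n-2}-1$ for all\/ $n\ge1$ and all\/~$\bz$. Equality holds if and only
 if\/ $n=(2\cdot4^k+1)/3$ for some\/ $k\ge0$ and\/ $z_i=1$ for all\/ $i<2k$.
\end{theorem}

Montgomery~\cite{M17} had conjectured the bound $|P_{[m,n)}(z)|\le3\sqrt{n-m}$, the expected
extremal case being $z=1$ with the endpoints
\[
 m_k:=(5\cdot4^k+1)/3,\qquad n_k:=(8\cdot4^k+1)/3=m_k+4^k.
\]
Balister disproved this. He worked with the quantity $|P_{[m,n)}(z)|^2+|P_{[m,n)}(-z)|^2$, showing
that it is at most $10N$, where $N=n-m$, and that it equals $10N-16\sqrt N+8$ in Montgomery's
example. We show that this last value is the exact maximum, even when all weights are allowed.
Let $\bz^*=(-z_0,z_1,z_2,\dots)$, which in the classical case corresponds to~$-z$, and let
\[
 \phi(x):=4\min_{j=0,1,2,\dots}\big(2^j+2^{-j}x-1\big)\ge8\sqrt x-4.
\]

\begin{theorem}\label{t:interval}
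 For all\/ $\bz$ and all\/ $n>m\ge0$ we have, with\/ $N=n-m$,
 \[
  |P_{[m,n)}(\bz)|^2+|P_{[m,n)}(\bz^*)|^2\le10N-2\phi(N)\le10N-16\sqrt N+8.
 \]
 In particular, $|P_{[m,n)}(\bz)|\le\sqrt{10N}-2$. For every\/ $N$ that is a power of\/~$2$, the
 first inequality is attained in the classical case at\/ $z=1$.
\end{theorem}

For general weights no more than a constant can be subtracted from $\sqrt{10N}$: for each
$N=2\cdot4^k$ we give an explicit interval and an explicit $\bz$ with
\begin{equation}\label{e:example}
 |P_{[m,n)}(\bz)|>\sqrt{10N}-8/\sqrt5.
\end{equation}
In the classical case the constant $10$ is still best possible~\cite{B19}, but there is an
arithmetic obstruction to coming this close.

\begin{theorem}\label{t:classical}
 There is a constant\/ $c>0$ such that, for\/ $|z|=1$, $m\ge0$ and\/ $N=n-m\ge3$,
 \[
  |P_{[m,n)}(z)|\le\sqrt{10N}-c\sqrt{\frac{\log N}{\log\log N}}.
 \]
\end{theorem}

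We do not know the true order of this saving. Finally, Montgomery's conjecture is correct for
all real weights, and his example is exactly extremal among them.

\begin{theorem}\label{t:real}
 If\/ $z_i=\pm1$ for all\/~$i$, then\/ $|P_{[m,n)}(\bz)|\le3\sqrt{n-m}-2$ for all\/ $n>m\ge0$.
\end{theorem}

For the two sequences $a_j$ and $(-1)^ja_j$, the largest sum of $N$ consecutive terms was
determined by L\"u, Chen, Wen and Wu~\cite{LCWW}.

Section~\ref{s:path} represents the sums by a path in $\C^2$ and bounds the distance from this
path to its dyadic chords. This bound is the main new ingredient.
Theorems~\ref{t:initial}--\ref{t:real} are then proved in
Sections~\ref{s:initial}--\ref{s:real} respectively, and \eqref{e:example} at the end of
Section~\ref{s:interval}.

\section{The path and its chords}\label{s:path}

Give $\C^2$ its standard basis $e_0,e_1$ and its Hermitian inner product, to which all statements
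about orthogonality refer. Define
\[
 v_j=a_j\bz^je_{j\bmod2},\qquad\gamma(n)=\sum_{j<n}v_j.
\]
For real weights $\gamma$ is a paperfolding curve, as in~\cite{MT}. If
$\gamma(n)-\gamma(m)=(x,y)$, then $P_{[m,n)}(\bz)=x+y$ and $P_{[m,n)}(\bz^*)=x-y$, so
\begin{equation}\label{e:norm}
 |P_{[m,n)}(\bz)|^2+|P_{[m,n)}(\bz^*)|^2=2\|\gamma(n)-\gamma(m)\|^2.
\end{equation}
Thus Euclidean length plays the role of the $L$-norm of~\cite{B19}.

Let $J(x,y)=(-\bar y,\bar x)$. This is a conjugate linear isometry satisfying $J^2=-1$,
$\ip{Ju}{u}=0$ and $|\ip{Ju}{v}|=|\ip{u}{Jv}|$. Define lists of $2^k$ vectors by $A_0=(e_0)$,
$B_0=(e_1)$ and the concatenations
\[
 A_{k+1}=(A_k,\,z_kB_k),\qquad B_{k+1}=(A_k,\,-z_kB_k).
\]
Write $p_k(n)$ and $q_k(n)$ for the sums of the first $n$ entries of $A_k$ and $B_k$, and $p_k$
and $q_k$ for the complete sums. These depend only on $z_0,\dots,z_{k-1}$. A \emph{block of
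level}~$k$ is an interval $[i2^k,(i+1)2^k)$ with $i\ge0$ an integer.

\begin{proposition}\label{p:basic} The lists have the following properties.
\begin{itemize}
\item[(a)] $A_k=(v_0,\dots,v_{2^k-1})$. The $v_j$ with $j\in[i2^k,(i+1)2^k)$ form a unimodular
 multiple of $A_k$ if $i$ is even, and of $B_k$ if $i$ is odd.
\item[(b)] For $k\ge1$, the lists $A_k$ and $B_k$ have the same first half, and they are
 interchanged when $z_{k-1}$ is negated.
\item[(c)] There is a unimodular $c_k$ such that $B_k$ read backwards is $c_kJA_k$, and $A_k$
 read backwards is $-c_kJB_k$.
\item[(d)] $q_k=c_kJp_k$, $\ip{p_k}{q_k}=0$ and\/ $\|p_k\|^2=\|q_k\|^2=2^k$.
\end{itemize}
\end{proposition}
\begin{proof}
These are the usual Rudin--Shapiro identities in vector form. Part~(b) is clear from the
recursion. Part~(a) follows by induction, as $v_{2^k+j}=z_k(-1)^{b_{k-1}}v_j$ for $k\ge1$ and
$j=\sum b_i2^i<2^k$. Part~(c) follows by induction with $c_0=1$ and $c_{k+1}=-z_kc_k$. Summing the
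entries in~(c) and using Pythagoras' theorem gives~(d).
\end{proof}

The \emph{chord} of a block $[m,n)$ is the line segment from $\gamma(m)$ to $\gamma(n)$, and its
\emph{increment} is $\gamma(n)-\gamma(m)$. By Proposition~\ref{p:basic}, increments of level $k$
have norm $2^{k/2}$, and adjacent blocks of the same level have orthogonal increments. Put
\[
 \lambda_k=2^{\lfloor k/2\rfloor},\qquad D_k=2^{-k/2}(2^k-\lambda_k).
\]

\begin{lemma}\label{l:chord}
 Let\/ $I=[m,n)$ be a block of level\/~$k$.
 \begin{itemize}
 \item[(a)] If\/ $I'\subset I$ is a block of level\/ $k-2$, then every point of the chord of\/
  $I'$ is within\/ $2^{k/2-1}$ of the chord of\/~$I$.
 \item[(b)] If\/ $m\le j\le n$, then\/ $\gamma(j)$ is within\/ $D_k$ of the chord of\/~$I$. For\/
  $k\ge1$ it is also within\/ $2^{k/2-1}+D_{k-1}$ of the midpoint of this chord.
 \end{itemize}
\end{lemma}
\begin{proof}
Distance to a segment is a convex function, so for (a) we need only consider the values of
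$\gamma$ at the three points that cut $I$ into quarters. The first is at distance $2^{k/2-1}$ from
$\gamma(m)$, and the third is at this distance from~$\gamma(n)$. The second differs from the
midpoint of the chord by $(x_1-x_2)/2$, where $x_1$ and $x_2$ are the increments of the two halves
of~$I$. As these are orthogonal, this difference also has norm $2^{k/2-1}$.

The first claim in (b) holds for $k=0,1$, since $D_0=0$ and $D_1=1/\sqrt2$. It follows for all $k$
from~(a), since $D_k=D_{k-2}+2^{k/2-1}$. For the second claim, apply the first to a half of~$I$,
and note that both ends of the chord of that half are at distance $2^{k/2-1}$ from the midpoint
of the chord of~$I$.
\end{proof}

\begin{lemma}\label{l:linear}
 For\/ $0\le n\le2^k$ and\/ $x\in\{p_k(n),q_k(n)\}$ we have
 \begin{gather}
  |\ip{p_k(n)}{q_k}|\le2^k-\lambda_k,\qquad|\ip{q_k(n)}{p_k}|\le2^k-\lambda_k,\label{e:cross}\\
  |\ip{x}{p_k}|+|\ip{x}{q_k}|\le2^{k+1}-\lambda_{k+1}.\label{e:both}
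 \end{gather}
\end{lemma}
\begin{proof}
As $p_k$ is orthogonal to~$q_k$, we get \eqref{e:cross} by applying Lemma~\ref{l:chord}(b) to the
first two blocks of level~$k$. If $x=p_k(n)=p_{k+1}(n)$, then \eqref{e:cross} gives
$|\ip{x}{p_k-z_kq_k}|\le2^{k+1}-\lambda_{k+1}$, and maximizing over $z_k$ gives~\eqref{e:both}.
The case $x=q_k(n)$ follows from Proposition~\ref{p:basic}(b) if $k\ge1$, and is trivial if $k=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:initial}}\label{s:initial}

To capture the lower order terms we bound the norms of points lying slightly off the path.

\begin{lemma}\label{l:initial}
 Let\/ $m\ge0$ and\/ $\theta\in\{0,1\}$, and let\/ $u$ be a unit vector orthogonal to\/~$v_m$. Then
 \[
  \|\gamma(m+\theta)+u\|^2\le3m+\theta+1.
 \]
 If equality holds, then\/ $3m+\theta+1$ has at most two ones in its binary expansion.
\end{lemma}
\begin{proof}
Let $X=\gamma(m+\theta)+u$, and let $I_k$ be the block of level $k$ that contains~$m$. The point
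$X$ is within $1$ of the chord of~$I_0$. It is within $\sqrt2$ of both $\gamma(m)$ and
$\gamma(m+1)$, and one of these is an end of the chord of~$I_1$. So by Lemma~\ref{l:chord}(a) and
induction, $X$ is within $2^{k/2}$ of the chord of $I_k$ for every~$k$.

Put $X_k=X-\gamma(\min I_k)$, so that $\|X_0\|^2=1+\theta$ and $X_k=X$ for large~$k$. We have just
seen that $X_k=tx+y$, where $x$ is the increment of~$I_k$, $0\le t\le1$ and $\|y\|\le2^{k/2}$. If
the $k$th binary digit of $m$ is~$0$, then $X_{k+1}=X_k$. If it is~$1$, then $X_{k+1}=M+X_k$,
where $M$ is the increment of the first half of~$I_{k+1}$. As $M$ is orthogonal to~$x$,
\begin{equation}\label{e:digit}
 \|X_{k+1}\|^2=\|X_k\|^2+2^k+2\re\ip{y}{M}\le\|X_k\|^2+3\cdot2^k.
\end{equation}
Summing over the digits of $m$ proves the inequality.

Suppose that equality holds in \eqref{e:digit} at every nonzero digit. At such a digit $y=M$, so
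$\|X_k\|^2=(1+t^2)2^k\in[2^k,2^{k+1}]$. If $\|X_k\|^2$ is an integer with at most two binary ones,
it therefore equals $2^k+d$, where $d$ is zero or a power of~$2$. Then
$\|X_{k+1}\|^2=2^{k+2}+d$ again has at most two ones, and the last claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:initial}]
The vectors $v_n$ and $v_{n-1}$ lie on different coordinate axes. Let $x$ and $y$, respectively,
be the moduli of the coordinates of $\gamma(n)$ on these axes. Apply Lemma~\ref{l:initial} with
$(m,\theta)=(n-1,1)$ and with $(m,\theta)=(n,0)$, each time giving $u$ the phase of the coordinate
to which it is added. This gives
\begin{equation}\label{e:two}
 (x+1)^2+y^2\le3n-1\qquad\text{and}\qquad x^2+(y+1)^2\le3n+1.
\end{equation}
By the first of these, $|P_{<n}(\bz)|+1\le(x+1)+y\le\sqrt{6n-2}$.

If equality holds, then $y=x+1$ and $2y^2=3n-1$, and so $x^2+(y+1)^2=2y^2+2=3n+1$. Thus both parts
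of \eqref{e:two} are equalities, and $3n-1$ and $3n+1$ each have at most two binary ones. If
$3n-1=2^a+2^b$ with $a\ne b$, then reduction mod~$3$ shows that $a$ and $b$ are even, and so
$3n+1$ has three ones. Hence $3n-1$ is a power of~$2$, that is, $n=\nu_k:=(2\cdot4^k+1)/3$ for
some~$k$.

For $n=\nu_k$ the bound is $2^{k+1}-1$. We show by induction that it is attained only if
$z_0=\dots=z_{2k-1}=1$, and that then $P_{<\nu_k}(\bz)=2^{k+1}-1$. This is trivial for $k=0$. For
$k\ge1$ we have $\nu_k=2^{2k-1}+\nu_{k-1}$ and $\nu_{k-1}\le2^{2k-2}$, so
\[
 P_{<\nu_k}(\bz)=P_{<2^{2k-1}}(\bz)+z_{2k-1}P_{<\nu_{k-1}}(\bz).
\]
The first term has modulus at most $\sqrt2\|p_{2k-1}\|=2^k$, so equality for $\nu_k$ requires
equality for~$\nu_{k-1}$, and hence $z_i=1$ for $i<2k-2$. In that case the right hand side is
$2^{k-1}(1+z_{2k-2})+(2^k-1)z_{2k-1}$, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{t:interval}}\label{s:interval}

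As in Balister's definition of the function $g$ in~\cite[Section~4]{B19}, we cut an interval into
two arms and leave their relative phase free. An \emph{$(r,s)$-vector} is a vector given in the
form
\[
 V=\alpha\gamma(s)+\beta J\gamma(r),\qquad|\alpha|=|\beta|=1,
\]
where $\gamma$ is the path of some~$\bz$. We call $r$ and $s$ its \emph{arms} and $N=r+s$ its
\emph{span}. Since $JV$ is an $(s,r)$-vector of the same norm, we may always assume that $r\le s$.

\begin{lemma}\label{l:reduce}
 If\/ $n>m\ge0$, then\/ $\gamma(n)-\gamma(m)$ is an\/ $(r,s)$-vector of span\/ $n-m$, for a
 sequence\/ $\bz'$ that satisfies\/ $z_i'=z_i$ whenever\/ $2^{i+1}\le\max(r,s)$.
\end{lemma}
\begin{proof}
If $m=0$, take $r=0$. Otherwise choose $j\in[m,n]$ divisible by the largest possible power~$2^k$.
Then $k\ge1$, $j/2^k$ is odd, and $r=j-m$ and $s=n-j$ are less than~$2^k$. By
Proposition~\ref{p:basic}(a) and~(c), $\gamma(n)-\gamma(m)=\alpha q_k(s)+\beta Jq_k(r)$ with
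$\alpha$ and $\beta$ unimodular. Now negate $z_{k-1}$ and use Proposition~\ref{p:basic}(b).
\end{proof}

Again as in~\cite{B19}, we shorten the arms by removing leading blocks. Here, however, we control
the resulting cross term by Lemma~\ref{l:linear}. A \emph{step of size} $T=2^t$ is a decomposition
\[
 V=M+V'\qquad\text{with}\qquad\|M\|^2=T\quad\text{and}\quad|\ip{V'}{M}|\le2(T-\lambda_t).
\]

\begin{lemma}\label{l:cases}
 Let\/ $V=\alpha\gamma(s)+\beta J\gamma(r)$ be an\/ $(r,s)$-vector of span\/~$N$, where\/ $r\le s$
 and\/ $H:=2^k\le s<2H$. Exactly one of the following cases occurs.
 \begin{itemize}
 \item[(I)] $r<H$ and\/ $\min(r,s-H)\le H/2$. Then there is a step\/ $V=M+V'$ of size\/~$H$, where\/
  $M=\alpha p_k$ and\/ $V'$ is an\/ $(r,s-H)$-vector.
 \item[(II)] $r\ge H$. Then there is a step\/ $V=M+V'$ of size\/~$2H$, where\/ $V'$ is an\/
  $(r-H,s-H)$-vector and\/ $2\re\ip{V'}{M}\le7H-4\lambda_{k+1}$.
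 \item[(III)] $H/2<r<H$ and\/ $s>3H/2$. Then there are steps\/ $V=M+V'$ and\/ $V'=M'+V''$, each of
  size\/~$H$, where\/ $V''$ is an\/ $(r-H/2,s-3H/2)$-vector. Moreover,
  $\|V\|\le\sqrt{5H}+\|W\|$ for some\/ $(2H-s,H-r)$-vector\/~$W$.
 \end{itemize}
\end{lemma}
\begin{proof}
If $r<H$, put $M=\alpha p_k$ and $V'=\alpha z_kq_k(s-H)+\beta Jp_k(r)$. By
Proposition~\ref{p:basic}(d) and~\eqref{e:cross},
\begin{equation}\label{e:caseI}
 |\ip{V'}{M}|\le|\ip{q_k(s-H)}{p_k}|+|\ip{p_k(r)}{q_k}|\le2(H-\lambda_k),
\end{equation}
so $V=M+V'$ is a step of size~$H$.

In case~(I) we have $V'=0$ if $k=0$, and otherwise we use Proposition~\ref{p:basic}(b). If
$s-H\le H/2$, then $q_k(s-H)=\gamma(s-H)$. If $r\le H/2$, then $p_k(r)=q_k(r)$, and we
negate~$z_{k-1}$. Either way $V'$ is an $(r,s-H)$-vector.

In case~(II) put
\[
 M=\alpha p_k+\beta Jp_k,\qquad V'=\alpha z_kq_k(s-H)+\beta\bar z_kJq_k(r-H).
\]
Both $M$ and $JM$ are sums of a unimodular multiple of $p_k$ and one of~$q_k$. So $\|M\|^2=2H$,
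and by \eqref{e:both} the inner product of $M$ with each of the two terms of $V'$ has modulus at
most $2H-\lambda_{k+1}$. Thus we have a step of size~$2H$. If $k=0$, then $V'=0$ and we are done.
If $k\ge1$, negating $z_{k-1}$ shows that $V'$ is an $(r-H,s-H)$-vector. Let
$U=\alpha z_kq_k+\beta\bar z_kJq_k$. Then $M+U=\alpha p_{k+1}+\beta Jp_{k+1}$ has squared norm
$4H=\|M\|^2+\|U\|^2$, so $\re\ip{U}{M}=0$. By Lemma~\ref{l:chord}(b),
$\|V'-U/2\|\le\sqrt H+2D_{k-1}$. Hence
\[
 2\re\ip{V'}{M}\le2\sqrt{2H}\big(\sqrt H+2D_{k-1}\big)=(4+2\sqrt2)H-4\lambda_{k+1}
 \le7H-4\lambda_{k+1}.
\]

In case~(III) we have $k\ge2$, and the first step is the one in~\eqref{e:caseI}. For the second take
\begin{align*}
 M'&=\alpha z_kp_{k-1}+\beta Jp_{k-1},\\
 V''&=-\alpha z_kz_{k-1}q_{k-1}(s-3H/2)+\beta\bar z_{k-1}Jq_{k-1}(r-H/2).
\end{align*}
Just as in case~(II), this is a step of size $H$ by~\eqref{e:both}, and $V''$ has the stated form.
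Finally, by Proposition~\ref{p:basic}(b) and~(c),
\[
 V=(\alpha p_{k+1}+\beta Jp_k)+W,\qquad W=\alpha c_{k+1}J\gamma(2H-s)-\beta\bar c_k\gamma(H-r),
\]
and $\alpha p_{k+1}+\beta Jp_k=\alpha p_k+(\alpha z_k+\beta\bar c_k)q_k$ has norm at most $\sqrt{5H}$.
\end{proof}

For a vector of span $N$ write $\Delta(V)=5N-\|V\|^2$. In case~(III) we assign the span $N-H$ to
the intermediate vector~$V'$. Then every step of size $T=2^t$ above lowers the span by~$T$, and so
\begin{equation}\label{e:gain}
 \Delta(V)-\Delta(V')=4T-2\re\ip{V'}{M}\ge4\lambda_t.
\end{equation}
In case~(II) we have the stronger bound
\begin{equation}\label{e:gainII}
 \Delta(V)-\Delta(V')\ge H+4\lambda_{k+1}\ge5\lambda_{k+1}.
\end{equation}
By induction $\Delta(V)\ge0$ for every $(r,s)$-vector, which already gives the bound $\sqrt{10N}$
for all~$\bz$.

Our aim is to show that $\Delta(V)\ge\phi(N)$ or, writing $G(x)=5x-\phi(x)$, that
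$\|V\|^2\le G(N)$. The function $\phi$ is concave, $G$ is convex and increasing, $G(x)=x$ on
$[0,2]$, and
\begin{equation}\label{e:G}
 G(x)=5x-4\lambda-4x/\lambda+4\qquad\text{for }\lambda^2/2\le x\le2\lambda^2,
 \quad\lambda=1,2,4,\dots.
\end{equation}
In particular $G(x)=3x-4$ on $[2,8]$ and $G(x)=4x-12$ on $[8,32]$. Call a pair $(T,N')$ with
$T=2^t$ \emph{exceptional} if $t$ is odd and $3T/4<N'<T$. For such a pair $T=2\lambda_t^2$, and
\eqref{e:G} gives
\begin{equation}\label{e:exc}
 \phi(N'+T)-\phi(N')=4\lambda_t+2(T-N')/\lambda_t<5\lambda_t.
\end{equation}

\begin{lemma}\label{l:step}
 Let\/ $V=M+V'$ be a step of size\/ $T=2^t\ge4$, and let\/ $N'\ge0$ be an integer with\/
 $\|V'\|^2\le G(N')$. If\/ $(T,N')$ is not exceptional, then\/ $\|V\|^2\le G(N'+T)$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_t$. If $t$ is even and $N'\ge T/2$, or $t$ is odd and $N'\ge T$, then the
slope of $\phi$ to the right of $N'$ is at most $4\lambda/T$. In this case
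\[
 \|V\|^2\le G(N')+5T-4\lambda\le G(N'+T).
\]
Otherwise either $t$ is even and $N'<T/2$, or $t$ is odd and $N'\le3T/4$. Here we use the triangle
inequality, and must check that $\big(\sqrt T+\sqrt{G(N')}\big)^2\le G(N'+T)$.

For $T=4$ we have $N'\le1$, and this reads $(2+N')^2\le8+3N'$, which is true. For $T=8$ we have
$N'\le6$, so $G(N')\le2N'+2$ and the left hand side is at most $16+2G(N')\le4N'+20=G(N'+8)$. For
$T\ge16$ we have $\lambda\ge4$, and the left hand side is at most $3T+\frac32G(N')$. The function
$E(x)=G(x+T)-3T-\frac32G(x)$ is concave on $[0,T]$, because $G$ is linear on $[T,2T]$. So it is
enough to check that $E\ge0$ at the ends of the range of~$N'$. We have $E(0)\ge T-12$, while
\[
 E(T/2)=\tfrac34\lambda^2-\lambda-2\quad(t\text{ even}),\qquad
 E(3T/4)=\tfrac14\lambda^2-2\quad(t\text{ odd}),
\]
and all of these are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:interval}]
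By \eqref{e:norm} and Lemma~\ref{l:reduce}, the first inequality will follow if $\|V\|^2\le G(N)$
for every $(r,s)$-vector $V$ of span~$N$. Such a vector is a sum of $\lceil N/2\rceil$ unit vectors
on one coordinate axis and $\lfloor N/2\rfloor$ on the other. This settles $N\le4$, where
$G(N)=\lceil N/2\rceil^2+\lfloor N/2\rfloor^2$. For $N\ge5$ we use induction and
Lemma~\ref{l:cases}, in which all the steps now have size at least~$4$.

In case~(II) we are done by Lemma~\ref{l:step} unless $(2H,N-2H)$ is exceptional, and then we are
done by \eqref{e:gainII} and~\eqref{e:exc}.

In case~(III) the pair $(H,N-H)$ is not exceptional, as $N>2H$. So two applications of
Lemma~\ref{l:step} suffice unless $(H,N-2H)$ is exceptional. If it is, then $H=2\lambda^2$ with
$\lambda=\lambda_k\ge2$, we have $N>\frac{11}2\lambda^2$, and $W$ has span $3H-N<\lambda^2/2$. Hence
\[
 \|V\|^2\le\tfrac32\cdot5H+3G(\tfrac12\lambda^2)=\tfrac{45}2\lambda^2-18\lambda+12
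 \le\tfrac{55}2\lambda^2-19\lambda+4=G(\tfrac{11}2\lambda^2)\le G(N).
\]

In case~(I) put $N'=N-H$. By Lemma~\ref{l:step} we may assume that $(H,N')$ is exceptional. Then
$H=2h$, where $h=\lambda^2$ and $\lambda=\lambda_k=\lambda_{k-1}\ge2$, and $N'=2h-d$ with
$1\le d<h/2$. We apply Lemma~\ref{l:cases} again, to $V'$ or~$JV'$.

Suppose first that both arms of $V'$ are less than~$h$. Then both exceed $h/2$, so we are in
case~(II) with a step of size~$h$. As $\phi$ has slope $4/\lambda$ on $[h/2,2h]$, induction and
\eqref{e:gainII} give $\Delta(V')\ge\phi(N'-h)+5\lambda=\phi(N')+\lambda$. By \eqref{e:gain}
and~\eqref{e:exc}, $\Delta(V)\ge\phi(N')+5\lambda>\phi(N)$.

Suppose instead that one arm of $V'$ is at least~$h$. As $N'<2h$, we are in case~(I). So
$V'=M'+V''$, where $M'$ is a unimodular multiple of $p_{k-1}$ or $q_{k-1}$, and
$\|V''\|^2\le G(h-d)$ by induction. Since $|\ip{M}{M'}|=h$, we have $\|M+M'\|^2\le5h$. Put
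$y=5\lambda-4-d/\lambda^2>0$. By~\eqref{e:G},
\[
 G(h-d)=5\lambda^2-8\lambda+4-d(5-4/\lambda),\qquad G(4h-d)=5h+2\lambda y+G(h-d),
\]
and so $y^2-5G(h-d)\ge d(5-4/\lambda)(5-2/\lambda)-4>0$. Therefore
\[
 \|V\|^2\le5h+2\lambda\sqrt{5G(h-d)}+G(h-d)\le G(4h-d)=G(N).
\]
This completes the induction.

The bound $\sqrt{10N}-2$ is trivial for $N=1$, and for $N\ge2$ it follows from
$10N-16\sqrt N+8\le(\sqrt{10N}-2)^2$.

For the statement about equality we use the values
\begin{equation}\label{e:values}
 P_{[m_k,n_k)}(1)=3\cdot2^k-2,\qquad P_{[m_k,n_k)}(-1)=2-2^k
\end{equation}
from~\cite[Section~5]{B19}. Their squares add up to $2G(4^k)$, which deals with $N=4^k$. As
$a_{2j}=a_j$ and $a_{2j+1}=(-1)^ja_j$, they are also the coordinates of
$\gamma(2n_k)-\gamma(2m_k)$ at $z=1$. The binary expansions of $2m_k-1$ and $2n_k-1$ are
$11(01)^k$ and $1(01)^{k+1}$, so $a_{2m_k-1}=-1$ and $a_{2n_k-1}=1$. Hence
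$\gamma(2n_k-1)-\gamma(2m_k-1)=(3\cdot2^k-2,-2^k)$, which has squared norm $G(2\cdot4^k)$.
\end{proof}

To obtain~\eqref{e:example}, let $\xi=2^k+(2^{k+1}-2)\ii$ and $\bz=(\xi/\bar\xi,\ii,1,1,\dots)$.
By~\eqref{e:values}, the real and imaginary parts of $\xi$ are the sums of $a_j$ over the even and
the odd $j\in[m_k,n_k)$. So $P_{[2m_k,2n_k)}(\bz)=\xi+z_0\bar\xi=2\xi$, and with $N=2\cdot4^k$ we have
$|2\xi|^2=10N-16\sqrt{2N}+16>(\sqrt{10N}-8/\sqrt5)^2$.

\section{Proof of Theorem~\ref{t:classical}}\label{s:classical}

In the classical case the sums of the coordinates of $p_k$ and $q_k$ are the usual Rudin--Shapiro
polynomials $P_k(z)$ and $Q_k(z)$, which satisfy $|P_k(z)|^2+|Q_k(z)|^2=2^{k+1}$. The plan is as
follows. If $|P_{[m,n)}(z)|$ is close to $\sqrt{10N}$, then for a suitable $k$ these two squares
must be nearly in the ratio $9:1$. Also Lemma~\ref{l:chord} must be nearly tight, and this puts $z$
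very close to a root of unity of small order. At a root of unity the ratio cannot be exactly
$9:1$, and Liouville's argument says how far from it the ratio must be.

We first show that $\Delta(V)$ can be small only when the span is near a power of~$2$.

\begin{lemma}\label{l:stable}
 In Lemma~\ref{l:cases} we always have\/ $\Delta(V)\ge|N-2H|/8$. In cases\/ \textup{(II)} and\/
 \textup{(III)} we also have\/ $\Delta(V)\ge H/8$.
\end{lemma}
\begin{proof}
Recall that $\Delta\ge0$. So if a step of size $T$ leaves a vector of span at most $3T/4$, then by
Cauchy--Schwarz the difference in \eqref{e:gain} is at least $(4-\sqrt{15})T>T/8$.

In case~(II), $\Delta(V)\ge H$ by~\eqref{e:gainII}, and $|N-2H|<2H$. In case~(III) we have
$0<N-2H<H$. If $N-2H\le3H/4$, then the second step gives $\Delta(V)\ge H/8$. If not, then $W$ has
span less than $H/4$, so $\|V\|^2\le45H/4$ while $5N>55H/4$.

In case~(I) we use induction on~$N$. Let $N'=N-H$. If $N'\le3H/4$, then
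$\Delta(V)\ge H/8\ge|N-2H|/8$. Otherwise the longer arm of $V'$ lies in $[H/2,H)$ or in
$[H/4,H/2)$. In the first case $8\Delta(V')\ge|N'-H|=|N-2H|$. In the second case $3H/4<N'<H$, and
so $8\Delta(V')\ge N'-H/2>|N-2H|$. As $\Delta(V)\ge\Delta(V')$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classical}]
Write $P=P_{[m,n)}$ and $\delta=\sqrt{10N}-|P(z)|$. By Theorem~\ref{t:interval} we have
$\delta\ge2$, so we may assume that $N$ is large and that $\delta\le\log N$. Put
$\eps_l=\delta2^{-l/2}$. All implied constants below are absolute.

Let $V_0=\gamma(n)-\gamma(m)$. By Lemma~\ref{l:reduce}, some $V\in\{V_0,JV_0\}$ is an
$(r,s)$-vector with $r\le s$. Let $H=2^k\le s<2H$, so that $H\le N<4H$. The path that defines $V$
has the original values of $z_0,\dots,z_{k-1}$, so $p_k$, $q_k$ and the path on $[0,H]$ are
unchanged. By~\eqref{e:norm},
\[
 2\Delta(V)+|P(-z)|^2=10N-|P(z)|^2=O(\eps_kH).
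\]
Lemma~\ref{l:stable} now shows that we are in case~(I) and that $N=2H+O(\eps_kH)$. By
\eqref{e:gain}, $\re\ip{V'}{M}\ge2H-O(\eps_kH)$. Each of the two middle terms of \eqref{e:caseI}
is at most~$H$, and so
\begin{equation}\label{e:tight}
 |\ip{V}{p_k}|=3H+O(\eps_kH),\qquad|\ip{\gamma(r)}{q_k}|=H+O(\eps_kH).
\end{equation}
Now $V_0=\frac12P(z)(1,1)+\frac12P(-z)(1,-1)$, where $|P(z)|^2=20H+O(\eps_kH)$ and
$|P(-z)|^2=O(\eps_kH)$. Also $|\ip{V}{p_k}|$ is either $|\ip{V_0}{p_k}|$ or $|\ip{V_0}{q_k}|$. So
one of $\sqrt{5H}\,|P_k(z)|$ and $\sqrt{5H}\,|Q_k(z)|$ is $3H+O(\eps_k^{1/2}H)$, and therefore
\begin{equation}\label{e:ratio}
 5\cdot2^{-k}|P_k(z)|^2=\kappa+O(\eps_k^{1/2})\qquad\text{for some }\kappa\in\{1,9\}.
\end{equation}

Next we use the second part of \eqref{e:tight} to locate~$z$. From now on $l\le k$ and
$l\equiv k\pmod2$. Choose a unit vector $w\in\C q_k$ such that $L(x):=\re\ip{x}{w}$ satisfies
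$L(\gamma(r))=2^{k/2}+O(\delta)$. Let $I_l$ be the block of level $l$ containing~$r$, let $x_l$ be
its increment, and let $\mu_l$ be the maximum of $L$ on its chord. Then $\mu_k=0$, so
Lemma~\ref{l:chord}(a) gives $\mu_l\le2^{k/2}-2^{l/2}$. For $l\ge2$, Lemma~\ref{l:chord}(b) gives
$\mu_{l-2}\ge L(\gamma(r))-2^{l/2-1}$. Hence
\begin{equation}\label{e:mu}
 \mu_{l-2}-\mu_l\ge2^{l/2-1}\big(1-O(\eps_l)\big).
\end{equation}
Let $y_1,\dots,y_4$ be the increments of the quarters of~$I_l$. They have norm $2^{l/2-1}$, and
$\ip{y_1}{y_2}=0$, $y_3=\pm z_{l-1}y_1$ and $y_4=\mp z_{l-1}y_2$. So for each~$i$,
\begin{equation}\label{e:quarter}
 \ip{x_l}{y_i}=(1+\zeta_i)\|y_i\|^2,\qquad\text{where }\zeta_i^2\in\{z^{2^l},\bar z^{2^l}\}.
\end{equation}
We claim that
\begin{equation}\label{e:orth}
 |\ip{x_l}{w}|=O(\eps_l^{1/4})\|x_l\|\qquad\text{for }l\ge2.
\end{equation}
We may assume that $\eps_l$ is small. Then $\mu_{l-2}>\mu_l$, so $\mu_{l-2}$ is the value of
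$L\circ\gamma$ at one of the three points that cut $I_l$ into quarters. At the second of these
points, $\gamma$ differs from the midpoint of the chord by $y=(y_1+y_2-y_3-y_4)/2$, which is
orthogonal to $x_l$ and has norm $2^{l/2-1}$. In this case \eqref{e:mu} gives
$L(y)\ge(1-O(\eps_l))\|y\|$, so $w=y/\|y\|+O(\eps_l^{1/2})$ and \eqref{e:orth} holds. For the first
point, \eqref{e:mu} reads
\[
 L(y_1)-\max\{0,L(x_l)\}\ge\big(1-O(\eps_l)\big)\|y_1\|.
\]
So $w=y_1/\|y_1\|+O(\eps_l^{1/2})$ and $L(x_l)\le O(\eps_l)\|y_1\|$. By \eqref{e:quarter} we get
$|1+\zeta_1|^2=2\re(1+\zeta_1)=O(\eps_l^{1/2})$, and \eqref{e:orth} holds again. For the third
point, argue in the same way with $-y_4$ and $-x_l$ in place of $y_1$ and~$x_l$.

For $l\ge4$, expand $x_l$ and $x_{l-2}$ in the orthonormal basis $w,Jw$. By~\eqref{e:orth},
\[
 |\ip{x_l}{x_{l-2}}|\ge\big(1-O(\eps_l^{1/2})\big)\|x_l\|\,\|x_{l-2}\|.
\]
But $x_{l-2}$ is one of the~$y_i$, so \eqref{e:quarter} gives
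$|1-\zeta_i|^2=4-|1+\zeta_i|^2=O(\eps_l^{1/2})$ for this~$i$. Thus the argument
$\theta_l\in(-\pi,\pi]$ of $z^{2^l}$ satisfies $\theta_l=O(\eps_l^{1/4})$.

We can therefore choose $j\equiv k\pmod2$, with $4\le j\le k$ and $2^j=O(\delta^2)$, such that
$|\theta_l|<\pi/4$ for all $l\ge j$. Then $\theta_{l+2}=4\theta_l$ for $j\le l\le k-2$, and so
$\theta_j=2^{j-k}\theta_k$. It follows that $\omega=z\exp(-\ii\theta_k2^{-k})$ satisfies
$\omega^{2^j}=1$. By Bernstein's inequality $|P_k'|\le2^k\cdot2^{(k+1)/2}$ on the unit circle, so
$|P_k(z)-P_k(\omega)|\le2^{(k+1)/2}|\theta_k|$. Moreover,
$P_{l+2}(\omega)=P_{l+1}(\omega)+Q_{l+1}(\omega)=2P_l(\omega)$ for $l\ge j$, so
$P_k(\omega)=2^{(k-j)/2}P_j(\omega)$. Hence, by~\eqref{e:ratio},
\[
 \eta:=5P_j(\omega)P_j(\omega^{-1})-\kappa2^j=O(2^j\eps_k^{1/4})=O(\delta^{9/4}N^{-1/8}),
\]
and so $|\eta|\le N^{-1/9}$ for large~$N$.

The number $\eta$ is an algebraic integer of degree at most~$2^j$. It is not zero, because
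$\kappa2^j/5$ is not an algebraic integer. Its conjugates are obtained by replacing $\omega$ by
other roots of unity, and $0\le5|P_j|^2\le10\cdot2^j$ on the unit circle, so they all have modulus
at most $9\cdot2^j$. Their product is a nonzero integer, whence $|\eta|\ge(9\cdot2^j)^{-2^j}$.
Comparing the two bounds gives
\[
 \tfrac19\log N\le2^j\log(9\cdot2^j)=O(\delta^2\log\log N).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:real}}\label{s:real}

Let $F(x)=\min_{j=0,1,2,\dots}(2^{j+1}+2^{-j}x-2)$. This function is concave and increasing, and
$F(0)=0$. If $\lambda=1,2,4,\dots$, then $F$ is linear with slope $1/\lambda$ on
$[\lambda^2,4\lambda^2]$, and agrees with $3\sqrt x-2$ at both ends of this interval. Hence
$F(x)\le3\sqrt x-2$ for $x\ge1$.

When all $z_i=\pm1$, every phase in the proofs of Lemmas \ref{l:reduce} and~\ref{l:cases}
is~$\pm1$, and the vectors in all the steps lie in~$\Z^2$. Write $\|(x,y)\|_1=|x|+|y|$, so that
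$|P_{[m,n)}(\bz)|\le\|\gamma(n)-\gamma(m)\|_1$. Each step of size $T$ in Lemma~\ref{l:cases} leaves
a vector of span less than~$2T$. By induction, the next lemma therefore gives
$\|\gamma(n)-\gamma(m)\|_1\le F(n-m)$, and so proves Theorem~\ref{t:real}. By~\eqref{e:values}, the
bound in the theorem is attained whenever $n-m$ is a power of~$4$, for a suitable interval and
$z=1$.

\begin{lemma}
 Let\/ $V=M+V'$ be a step of size\/ $T=2^t$ with\/ $M,V'\in\Z^2$. If\/ $0\le N'\le2T$ and\/
 $\|V'\|_1\le F(N')$, then\/ $\|V\|_1\le F(N'+T)$.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda_t$. Since $M\in\Z^2$ and $\|M\|^2=2^t$, each nonzero coordinate of $M$
is~$\pm\lambda$, and so $\|M\|_1=T/\lambda$. If $N'+T\le4\lambda^2$, then
$F(N'+T)\ge F(N')+T/\lambda$ and the triangle inequality is enough.

Otherwise $t$ is odd, $T=2\lambda^2$, and $M=\lambda e$ with $e=(\pm1,\pm1)$. Now $\|V\|_1$ is the
larger of $|\ip{V}{Je}|$ and $|\ip{V}{e}|$. The first of these equals $|\ip{V'}{Je}|\le F(N')$.
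For the second, the definition of a step gives
\[
 |\ip{V}{e}|\le(3T-2\lambda)/\lambda=6\lambda-2=F(4\lambda^2)\le F(N'+T).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J.-P. Allouche and P. Liardet,
Generalized Rudin--Shapiro sequences,
\emph{Acta Arith.}, {\bf 60} (1991), 1--27.

\bibitem{AM} J.-P. Allouche and M. Mend\`es France,
On an extremal property of the Rudin--Shapiro sequence,
\emph{Mathematika}, {\bf 32} (1985), 33--38.

\bibitem{A95} H. Alzer,
Note on an extremal property of the Rudin--Shapiro sequence,
\emph{Abh. Math. Sem. Univ. Hamburg}, {\bf 65} (1995), 243--248.

\bibitem{B19} P. Balister,
Bounds on Rudin--Shapiro polynomials of arbitrary degree,
arXiv:1909.08777 (2019).

\bibitem{BM} J. Brillhart and P. Morton,
\"Uber Summen von Rudin--Shapiroschen Koeffizienten,
\emph{Illinois J. Math.}, {\bf 22} (1978), 126--148.

\bibitem{G49} M.J.E. Golay,
Multislit spectrometry,
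\emph{J. Opt. Soc. Am.}, {\bf 39} (1949), 437--444.

\bibitem{LCWW} X. L\"u, J. Chen, Z. Wen and W. Wu,
On the abelian complexity of the Rudin--Shapiro sequence,
arXiv:1606.06935 (2016).

\bibitem{MT} M. Mend\`es France and G. Tenenbaum,
Dimension des courbes planes, papiers pli\'es et suites de Rudin--Shapiro,
\emph{Bull. Soc. Math. France}, {\bf 109} (1981), 207--215.

\bibitem{M17} H.L. Montgomery,
Littlewood polynomials,
in \emph{Analytic Number Theory, Modular Forms and $q$-Hypergeometric Series},
Springer Proc. Math. Stat., {\bf 221}, Springer, Cham, 2017, pp. 533--553.

\bibitem{R59} W. Rudin,
Some theorems on Fourier coefficients,
\emph{Proc. Amer. Math. Soc.}, {\bf 10} (1959), 855--859.

\bibitem{S52} H.S. Shapiro,
Extremal problems for polynomials,
S.M. thesis, MIT, 1952.

\end{thebibliography}
\end{document}
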